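\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\def\ZZ{\mathbb{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Finitely generated subgroups of the $p$-Basilica groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the finitely generated subgroups of the Basilica group and, more generally, of the $p$-Basilica groups. Sufficiently far down the tree, such a subgroup projects only onto cyclic groups and onto explicit copies of the whole group. We deduce that the $p$-Basilica groups are subgroup separable and have solvable membership problem, and that none of their finitely generated subgroups has a maximal subgroup of infinite index. A finitely generated subgroup is either virtually abelian, or else has exponential growth and is not finitely presented. Lastly, we show that these results do not extend to all iterated monodromy groups of hyperbolic quadratic polynomials. The group of the Douady rabbit is not subgroup separable, and the group of a polynomial of period four has a maximal subgroup of infinite index.
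\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $T$ denotes the $p$-adic tree. A basic problem about a group of automorphisms of $T$ is to describe its finitely generated subgroups. The model result is due to Grigorchuk and Wilson \cite{GW}: an infinite finitely generated subgroup of the first Grigorchuk group is abstractly commensurable with the whole group. They deduced that this group is \emph{subgroup separable}, meaning that each finitely generated subgroup is an intersection of subgroups of finite index. Garrido \cite{Ga} obtained analogous results for the Gupta--Sidki $3$-group. Francoeur and Leemann \cite{FL} established the underlying ``subgroup induction property'' for all torsion GGS-groups, and showed that a finitely generated branch group with this property is necessarily torsion.

The Basilica group of Grigorchuk and \.Zuk \cite{GZ} lies outside this theory, since it is torsion-free and only weakly branch. Di Domenico, Fern\'andez-Alcober, Noce and Thillaisundaram \cite{DFNT} placed it in the family of \emph{$p$-Basilica groups} $G=\langle a,b\rangle$. If the first level of $T$ is labelled by $0,1,\dots,p-1$, the generators are
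\[
a=(b,1,\dots,1)\qquad\text{and}\qquad b=(a,1,\dots,1)\sigma ,
\]
where $\sigma=(0\;1\;\cdots\;p-1)$. The Basilica group is the case $p=2$. All maximal subgroups of $G$ have finite index, by Francoeur \cite{Fr} for $p=2$ and by \cite{DFNT} for odd $p$.

In this paper we treat arbitrary finitely generated subgroups of $G$. For a subgroup $H$ and a vertex $v$, let $H_v$ be the group induced on the subtree below $v$ by the stabiliser of $v$ in $H$. The following is proved in Section~\ref{sec:sections} and Proposition~\ref{pr:conj}.

\begin{theorem}\label{A}
Let $H$ be a finitely generated subgroup of a $p$-Basilica group $G$. For every vertex $v$ of sufficiently large level, the group $H_v$ is either cyclic (possibly trivial), or conjugate in $G$ to $\langle a^q,b^r\rangle$ for some positive integers $q,r$ coprime to $p$. Each such group $\langle a^q,b^r\rangle$ is conjugate to $G$ in $\Aut(T)$.
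\end{theorem}

Thus $H$ is virtually a subdirect product of finitely many cyclic groups and finite-index subgroups of $G$. Our main application, proved in Section~\ref{sec:sep}, is the analogue of the theorem of Grigorchuk and Wilson on separability.

\begin{theorem}\label{B}
Let $G$ be a $p$-Basilica group. Then:
\begin{enumerate}
\item The group $G$ is subgroup separable.
\item There is an algorithm that decides, given $g,h_1,\dots,h_k\in G$, whether $g\in\langle h_1,\dots,h_k\rangle$.
\item In every finitely generated subgroup of $G$, all maximal subgroups have finite index.
\end{enumerate}
\end{theorem}

As far as we know, these statements are new even for the Basilica group. Since $G$ does not have the congruence subgroup property \cite{DFNT}, the level stabilisers do not suffice to separate subgroups, and we use infinite virtually nilpotent quotients instead. For related work on virtual retracts, see Fari\~na-Asategui and Merladet Urig\"uen \cite{FM}.

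In Subsection~\ref{sec:alt} we obtain the following alternative. It shows, for instance, that $G$ contains neither the Heisenberg group nor $\ZZ\wr\ZZ$.

\begin{theorem}\label{C}
Let $H$ be a finitely generated subgroup of a $p$-Basilica group $G$. Then either $H$ is virtually abelian, or a finite-index subgroup of $H$ maps onto $G$. In the latter case $H$ has exponential growth, is not elementary amenable, and is not finitely presented.
\end{theorem}

The Basilica group is the iterated monodromy group of $z^2-1$, and it is natural to ask what happens for other polynomials with a periodic critical point. Rajeev and Thillaisundaram \cite{RT} extended Francoeur's theorem to a family of iterated monodromy groups modelled on the generalised Basilica groups of Petschick and Rajeev \cite{PR}. On the other hand, there are finitely generated branch groups with maximal subgroups of infinite index; see Bondarenko \cite{Bo}, Francoeur and Garrido \cite{FG}, and the recent example in \cite{RT2}. We show that both separability and Francoeur's theorem fail for polynomials of small period. The groups $K(\nu)$ below are defined in Subsection~\ref{sec:knead}.

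\begin{theorem}\label{D}
\leavevmode
\begin{enumerate}
\item For $s\ge2$, the generalised Basilica group $K(0^{s-1})$ is subgroup separable if and only if $s=2$. In particular, the iterated monodromy group of the Douady rabbit is not subgroup separable.
\item For $p=2$, the group $K(010)$ has a maximal subgroup of infinite index. This is the iterated monodromy group of the polynomial $z^2+c$ of period four with $c\approx-1.3107$.
\end{enumerate}
\end{theorem}

The proofs rest on one observation. Represent a subgroup by its Stallings graph \cite{St}. Passing to the next level of the tree then amounts to taking a covering of the graph, contracting some edges and folding. The total number of edges never increases, so eventually no folding takes place. For the $p$-Basilica groups, the graphs that never fold can be classified. For $K(010)$ there is an unexpected one, and it defines a proper dense subgroup. This argument may be viewed as a version for graphs of the length reduction arguments of Pervova \cite{Pe} and of \cite{GW,Fr}.

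\smallskip
\noindent\textit{Notation.}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We write $H'$ for the derived subgroup of $H$ and $\gamma_3(H)=[H',H]$.

\section{Preliminaries}

\subsection{Automorphisms of the tree}

The vertices of $T$ are the finite words over $X=\ZZ/p\ZZ$, so the $n$th level is $X^n$. Our letter $0$ is the letter $x_p$ of \cite{DFNT}. We write $T_u$ for the subtree consisting of $u$ and its descendants. The \emph{section} $g|_u$ of $g\in\Aut(T)$ is defined by $(uv)^g=u^gv^{g|_u}$. We write $u*g$ for the automorphism that acts as $g$ on $T_u$ and trivially elsewhere.

For $H\le\Aut(T)$, the stabilisers of the vertex $u$ and of the $n$th level are $\St_H(u)$ and $\St_H(n)$. We set
\[
H_u=\{h|_u : h\in\St_H(u)\}\qquad\text{and}\qquad X^n*H=\prod_{u\in X^n}u*H .
\]
We use the following rules without comment:
\[
(gh)|_u=g|_u\,h|_{u^g},\quad (H_u)_v=H_{uv},\quad (H^g)_{u^g}=(H_u)^{g|_u},\quad (u*h)^g=u^g*h^{g|_u}.
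\]
The next lemma is standard; see \cite{BGS}.

\begin{lem}\label{lem:double}
Let $N,R\le\Aut(T)$. Suppose that $N$ moves the vertex $w$ and is normalised by $w*R$. Then $w*R'\le N$.
\end{lem}

\begin{proof}
Let $g\in N$ move $w$, and let $r_1,r_2\in w*R$. Then $r_1^g$ commutes with $w*R$, and so $[r_1^{-1},r_2]=[[r_1,g],r_2]\in N$.
\end{proof}

\subsection{Kneading groups}\label{sec:knead}

Let $s\ge2$ and let $\nu=\nu_1\cdots\nu_{s-1}$ be a word over $X$. The \emph{kneading group} $K(\nu)\le\Aut(T)$ is generated by the automorphisms
\begin{equation}\label{eq:rec}
a_1=(a_s,1,\dots,1)\sigma\qquad\text{and}\qquad a_{i+1}=\nu_i*a_i\quad(1\le i<s).
\end{equation}
Thus $a_1$ sends $x$ to $x+1$, and its only non-trivial section on the first level is $a_1|_0=a_s$. The $p$-Basilica group is $K(0)$, with $b=a_1$ and $a=a_2$. The groups $K(0^{s-1})$ are generalised Basilica groups in the sense of \cite{PR}.

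For $p=2$, these groups were introduced by Bartholdi and Nekrashevych \cite{BN}. They proved that if $0$ is periodic for $z^2+c$, with kneading sequence $\nu*$, then the iterated monodromy group of $z^2+c$ is isomorphic to $K(\nu)$. Interchanging the two letters of $\nu$ does not change the isomorphism type. The rabbit corresponds to $K(00)$, and the polynomial in Theorem~\ref{D}(ii) to $K(010)$. We need this identification only to name the groups.

Let $F$ be the free group on $a_1,\dots,a_s$. The formulas \eqref{eq:rec} also define a homomorphism $F\to F\wr\langle\sigma\rangle$. Hence $F$ acts on $T$, its elements have sections in $F$, and $H_u\le F$ is defined for every $H\le F$. These notions are compatible with the projection $F\to K(\nu)$. Let $R_n$ be the normal subgroup of $F$ consisting of the elements that fix $X^n$ pointwise and whose sections at $X^n$ are all trivial in $F$. Clearly $R_n\le R_{n+1}$.

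The first-level sections of any power of $a_1$ are powers of $a_s$, and $a_1^p=(a_s,\dots,a_s)$. Therefore
\begin{equation}\label{eq:move}
\text{for all $x,y\in X$, some power of $a_1$ maps $x$ to $y$ and has trivial section at $x$.}
\end{equation}
In particular, for $i<s$ and $x\in X$, the element $x*a_i$ is the conjugate of $a_{i+1}$ by a power of $a_1$. It follows that $F_u=F$ for every vertex $u$, and that $F$ is level-transitive.

For a kneading group $K$, let $A$ be the normal closure of $a_1,\dots,a_{s-1}$ in $K$, and set
\[
N_n=X^n*\gamma_3(K).
\]
The facts in the next lemma are known in several cases \cite{BN,DFNT,Fr,PR}. We give the short general proof.

\begin{lem}\label{lem:normal}
Let $K$ be a kneading group. Then:
\begin{enumerate}
\item For every vertex $u$ we have $u*K'\le K'$ and $u*\gamma_3(K)\le\gamma_3(K)$.
\item The $N_n$ form a descending chain of normal subgroups of $K$, and $K/N_n$ embeds in $(K/\gamma_3(K))\wr\Sym(X^n)$. In particular $K/N_n$ is virtually nilpotent.
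\item Every non-trivial normal subgroup of $K$ contains $N_n$ for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in X$. Since $K$ contains $x*a_i$ for $i<s$ and $K_x=K$, we have $x*A\le K$. As $K/A$ is cyclic, $K'=[A,K]$. Hence $x*K'=[x*A,\St_K(x)]\le K'$, and then $x*\gamma_3(K)=[x*K',\St_K(x)]\le\gamma_3(K)$. Now use induction on the length of $u$.

(ii) By (i), the $N_n$ are subgroups of $K$ and form a descending chain. Moreover $N_n$ is the kernel of the homomorphism that records the action on $X^n$ and the sections at $X^n$ modulo $\gamma_3(K)$.

(iii) Let $g\in A$ and let $x\ne y$ be letters. By \eqref{eq:move}, the element $(x*g)(y*g)^{-1}$ is a commutator in $K$. Thus $A\le(K')_x$. Since $A$ contains $K'$ and $a_1^p$, it follows that $A_y=K$ for every $y\in X$. Hence $(K')_v=K$ for all $v\in X^2$, and so
\[
v*\gamma_3(K)=[v*K',\St_{K'}(v)]\le K''.
\]
That is, $N_2\le K''$. A non-trivial normal subgroup $N$ moves some vertex $w$, say of level $m$. By Lemma~\ref{lem:double} and level-transitivity, $N$ contains $X^m*K''$, and hence $N_{m+2}$.
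\end{proof}

The words \emph{closed} and \emph{dense} will refer to the profinite topology. A subgroup is closed if and only if it is an intersection of subgroups of finite index. Finitely generated virtually nilpotent groups are subgroup separable, by a theorem of Mal'cev \cite{Ma}. So Lemma~\ref{lem:normal} shows that every subgroup of $K$ containing some $N_n$ is closed, and that the closure of an arbitrary subgroup $H\le K$ is
\begin{equation}\label{eq:closure}
\overline H=\bigcap_{n\ge0}HN_n .
\end{equation}

\subsection{The $p$-Basilica groups}

From now on $G=K(0)=\langle a,b\rangle$. We shall use the following results of \cite{DFNT}. For $p=2$, several of them go back to \cite{GZ,BV,Fr}.

\begin{thm}\label{thm:known}
Let $G$ be a $p$-Basilica group. Then:
\begin{enumerate}
\item The quotient $G/\gamma_3(G)$ is the integral Heisenberg group on the generators $a,b$. In particular $G/G'\cong\ZZ^2$ and $G'/\gamma_3(G)\cong\ZZ$.
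\item The group $G$ is not soluble, and it has solvable word problem.
\item The group $G$ is amenable but not elementary amenable, and it has exponential growth.
\item All maximal subgroups of $G$ have finite index.
\end{enumerate}
\end{thm}

\section{Sections of finitely generated subgroups}\label{sec:sections}

\subsection{Stallings graphs and stable subgroups}

In this subsection $K$ is an arbitrary kneading group and $F$ is the corresponding free group.

A \emph{graph} is a finite directed graph with edges labelled by $a_1,\dots,a_s$. Paths may cross edges in either direction. The labels of the closed paths at a vertex form a subgroup of $F$, which we say is \emph{read} at that vertex. A graph is \emph{folded} if no two edges with the same label have the same initial vertex or the same terminal vertex.

We recall the construction of Stallings \cite{St}. Let $Y$ be a connected graph in which the subgroup $H$ is read. Repeatedly identify two edges that violate the folding condition, or delete a vertex of degree one together with its edge. Each step removes one edge. The process ends with a connected folded graph $Z(H)$ without vertices of degree one. This graph depends only on the conjugacy class of $H$, a conjugate of $H$ is read in it, and its first Betti number is the rank of $H$. Let $e(H)$ be its number of edges. Then $Y$ has at least $e(H)$ edges, with equality only if $Y=Z(H)$.

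Given a graph $Z$ with vertex set $V$, we form its \emph{lift} on the vertex set $V\times X$. We call $V\times\{x\}$ the \emph{layer} $x$. An edge of $Z$ from $z$ to $z'$ with label $g$ gives, for each $x\in X$, an edge from $(z,x)$ to $(z',x^g)$ with label $g|_x$. We call such an edge \emph{silent} if $g|_x=1$, and \emph{visible} otherwise. By \eqref{eq:rec}, each edge of $Z$ has exactly one visible lift:
\begin{itemize}
\item if the label is $a_1$, the visible lift goes from layer $0$ to layer $1$ and has label $a_s$;
\item if the label is $a_{i+1}$, the visible lift lies in layer $\nu_i$ and has label $a_i$.
\end{itemize}
Let $Z^*$ be the graph obtained from the lift by shrinking each connected component of the subgraph of silent edges to a vertex. Its edges correspond bijectively to those of $Z$, with the labels shifted cyclically.

Suppose that $Z=Z(H)$. After conjugating $H$, we may assume that it is read at a vertex $z$. A path from $z$ with label $w$ lifts to a path from $(z,x)$ that has label $w|_x$ and ends in layer $x^w$. Hence the components of $Z^*$ correspond to the orbits of $H$ on $X$, and $H_x$ is read at the image of $(z,x)$. Consequently
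\begin{equation}\label{eq:count}
\sum_x e(H_x)\le e(H),
\end{equation}
where $x$ runs over representatives of the $H$-orbits on $X$.

Call a non-trivial finitely generated subgroup $H\le F$ \emph{stable} if every level of $T$ contains a vertex $u$ with $e(H_u)=e(H)$. Suppose that $H$ is stable and put $Z_0=Z(H)$. Then all edges of $Z_0^*$ lie in a single component $Z_1$, which is folded and has no vertices of degree one. For $x$ in the corresponding orbit, $H_x$ is stable with graph $Z_1$, and $H_x=1$ for all other $x$. Continuing in this way, we obtain graphs $Z_0,Z_1,Z_2,\dots$, which we call the \emph{descendants} of $H$. At each level $k$, every non-trivial $H_u$ has graph $Z_k$.

\begin{lem}\label{lem:stable}
Let $H\le F$ be finitely generated. For every vertex $u$ of sufficiently large level, $H_u$ is trivial or stable.
\end{lem}

\begin{proof}
Let $t_n$ be the sum of the numbers $e(H_u)$ over representatives $u$ of the $H$-orbits on $X^n$, and let $m_n\le t_n$ be the number of non-zero terms. By \eqref{eq:count}, the sequence $t_n$ is non-increasing, so it is constant from some level on. From that level on, equality holds in \eqref{eq:count} for each $H_u$, so $m_n$ is non-decreasing and eventually constant. Beyond this point, every orbit with $H_u\ne1$ has exactly one orbit below it with a non-trivial group, and this group has the same number of edges.
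\end{proof}

As a first application we describe the relations of $K$. For $p=2$ this also follows from the presentations in \cite{BN}.

\begin{lem}\label{lem:kernel}
The kernel of the projection $F\to K$ is $\bigcup_n R_n$.
\end{lem}

\begin{proof}
Each $R_n$ acts trivially on $T$. Suppose that $w$ acts trivially but lies in no $R_n$. By Lemma~\ref{lem:stable}, some section of $w$ generates a stable subgroup, which also acts trivially. Its descendants $Z_k$ are cycles. The lift of $Z_k$ consists of $p$ disjoint copies of $Z_k$, and a single copy $C$ contains all the visible edges. So the $Z_k$ are all the same cycle, up to cyclic shifts of the labels.

Walk around $C$. The layer changes only at lifts of $a_1$-edges, and each of these goes from layer $0$ to layer $1$. Thus the $a_1$-edges of $Z_k$ are crossed alternately forwards and backwards. By varying $k$, we see that the same holds for the edges with any given label. In particular, every label that occurs does so at least twice.

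Choose two edges with the same label that are joined by an arc of the cycle of least possible length. They are crossed in opposite directions, so the arc contains an edge, because the cycle is folded. By minimality, the label of this edge occurs only once on the arc and differs from that of the two chosen edges. Take $k$ such that this label is $a_1$. Then the two chosen edges have a label $a_{i+1}$, and their lifts in $C$ both lie in layer $\nu_i$. But the arc between them changes the layer by $\pm1$, a contradiction.
\end{proof}

\subsection{Stable subgroups for the $p$-Basilica groups}

Now let $F=\langle a,b\rangle$ be the free group corresponding to $G$. The visible lift of an $a$-edge lies in layer $0$ and has label $b$. The visible lift of a $b$-edge goes from layer $0$ to layer $1$ and has label $a$.

In a folded graph $Z$, the $a$-edges form disjoint directed paths and directed cycles. We call the latter \emph{$a$-cycles}, and define \emph{$b$-cycles} similarly. Let $Z/a$ be the graph obtained by shrinking each of these paths and $a$-cycles to a vertex.

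\begin{lem}\label{lem:indegree}
Let $Z$ be the graph of a stable subgroup. Then:
\begin{enumerate}
\item Every vertex of $Z/a$ is the terminal vertex of at most one edge. In particular, the first Betti number of $Z/a$ is at most one.
\item The graph $Z$ has at most one $a$-cycle, and its first Betti number is at most two.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that two $b$-edges end at vertices $z,z'$ joined by a path of $a$-edges. Their visible lifts end at $(z,1)$ and $(z',1)$, and all lifts of $a$-edges in layer $1$ are silent. So two $a$-edges of $Z^*$ have the same terminal vertex, contrary to stability. It follows that the connected graph $Z/a$ has no more edges than vertices.

(ii) Let $Z_1$ be the next descendant. The lift to layer $0$ of an $a$-cycle of $Z$ becomes a $b$-cycle of $Z_1$. Different $a$-cycles give edge-disjoint $b$-cycles, and hence independent cycles in $Z_1/a$. By (i) applied to $Z_1$, there is at most one. Finally, the first Betti number of $Z$ is that of $Z/a$ plus the number of $a$-cycles.
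\end{proof}

\begin{thm}\label{thm:free}
Let $H\le F$ be finitely generated. For every vertex $v$ of sufficiently large level, one of the following holds:
\begin{enumerate}
\item $H_v$ is trivial.
\item $H_v$ is cyclic and generated by an element outside $F'$.
\item $H_v$ is conjugate in $F$ to $\langle a^q,b^r\rangle$, where $q,r$ are positive and coprime to $p$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stable} we may assume that $H$ is stable, with descendants $Z_k$. By Lemma~\ref{lem:indegree}, each $Z_k$ has first Betti number one or two.

Suppose that some $Z_k$ is a cycle. Then so are all later descendants, since sections of a cyclic group are cyclic. By Lemma~\ref{lem:indegree}(i), all $b$-edges of such a cycle point in the same direction. So the word read around it either has non-zero exponent sum in $b$ or is a non-trivial power of $a$. Thus (ii) holds.

Suppose instead that every $Z_k$ has first Betti number two. Then every $Z_k$ contains an $a$-cycle, and so for $k\ge1$ it also contains a $b$-cycle. Fix $k\ge1$ and call these cycles $C_a$ and $C_b$. They have no edge in common, and $Z_k$ has no vertices of degree one. Hence either $Z_k$ consists of $C_a$ and $C_b$ glued at one vertex, or it consists of disjoint cycles $C_a$ and $C_b$ and an arc joining them.

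We rule out the arc. Let $\varepsilon$ be the edge of the arc that meets $C_a$, say at $z$. Since $Z_k$ is folded, $\varepsilon$ is a $b$-edge. In $Z_k/a$, each vertex of $C_b$ is already the terminal vertex of an edge of $C_b$. By Lemma~\ref{lem:indegree}(i) and induction along the arc, all $b$-edges of the arc point away from $C_b$. Thus $\varepsilon$ ends at $z$, and its visible lift ends at $(z,1)$. The lift of $C_a$ to layer $1$ is silent, and this visible edge is the only other edge meeting it. So it shrinks to a vertex of degree one in $Z_k^*$, contrary to stability.

Therefore $Z_k$ is the graph of $\langle a^q,b^r\rangle$, where $q$ and $r$ are the lengths of $C_a$ and $C_b$. If $p$ divided $r$, then $C_b$ would lift to $p$ cycles, each containing $r/p$ visible edges. These would give $p$ different $a$-cycles in $Z_{k+1}$, contrary to Lemma~\ref{lem:indegree}(ii). Hence $p\nmid r$. The $b$-cycle of $Z_{k+1}$ has length $q$, so the same argument gives $p\nmid q$.
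\end{proof}

Every finitely generated subgroup of $G$ is the image of a finitely generated subgroup of $F$. So Theorem~\ref{thm:free} proves the first assertion of Theorem~\ref{A}.

\section{Subgroup separability}\label{sec:sep}

In this section $N_n=X^n*\gamma_3(G)$ and $M_n=X^n*G'$. The subgroup $M_n$ is normal in $G$ and contains $N_n$, so $HM_n$ is closed for every $H\le G$. The letters $q,r$ always denote positive integers coprime to $p$.

\subsection{The subgroups $\langle a^q,b^r\rangle$}

The following result completes the proof of Theorem~\ref{A}. Francoeur and Garrido \cite{FG} use a similar rescaling in \v Suni\'c groups.

\begin{pr}\label{pr:conj}
There are automorphisms $t_{q,r}\in\Aut(T)$ that conjugate $a$ to $a^q$ and $b$ to $b^r$. Every section of $t_{q,r}$ lies in $t_{q,r}G\cup t_{r,q}G$.
\end{pr}

\begin{proof}
For $0\le k\le p$, let $c_k=(b^{rk})|_0$. Then $c_{k+1}=c_k\,(b^r)|_{rk}$ and $c_p=a^r$. Put $u_k=a^{-r}c_k$ for $1\le k\le p$, and $u_0=u_p=1$. Define all the $t_{q,r}$ simultaneously by the following recursion: $t=t_{q,r}$ maps the letter $k$ to $rk$, and
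\[
t|_k=t'u_k\quad(0\le k<p),\qquad\text{where } t'=t_{r,q}.
\]
Since $u_k\in G$, the assertion about sections follows by induction on the level.

We prove by induction on $n$ that $at=ta^q$ and $bt=tb^r$ hold on $X^n$, for all pairs $(q,r)$. They clearly hold on $X$. Assume that $at'=t'a^r$ and $bt'=t'b^q$ hold on $X^n$. Then the following equalities hold on $X^n$. First,
\[
(at)|_0=bt'=t'b^q=(ta^q)|_0,
\]
and at every other letter $k$ both sections equal $t|_k$. Next,
\[
(bt)|_0=at'u_1=t'a^ru_1=t'c_1=(tb^r)|_0 .
\]
Finally, for $1\le k<p$,
\[
(bt)|_k=t'u_{k+1}=t'u_k\,(b^r)|_{rk}=(tb^r)|_k .
\]
So both identities hold on $X^{n+1}$.
\end{proof}

\begin{lem}\label{lem:induced}
Let $L=\langle a^q,b^r\rangle$ and $t=t_{q,r}$. Then $L\cap G'=L'$, and $L\cap N_n=N_n^t$ for all $n$.
\end{lem}

\begin{proof}
Conjugation by $t$ is an isomorphism $\theta_{q,r}\colon G\to L$. By Theorem~\ref{thm:known}(i), it induces injective endomorphisms of $G/G'\cong\ZZ^2$ and of $G'/\gamma_3(G)\cong\ZZ$, the latter being multiplication by $qr$. Thus the preimages of $G'$ and $\gamma_3(G)$ under $\theta_{q,r}$ are $G'$ and $\gamma_3(G)$. This gives the first claim.

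Let $g\in G$. Then $g^t$ fixes $X^n$ pointwise if and only if $g$ does. In that case, for $u\in X^n$, the section of $g^t$ at $u^t$ is $(g|_u)^{t|_u}$. By Proposition~\ref{pr:conj}, this is conjugate in $G$ to $\theta_{q,r}(g|_u)$ or to $\theta_{r,q}(g|_u)$. So it lies in $\gamma_3(G)$ if and only if $g|_u$ does. Hence $g^t\in N_n$ if and only if $g\in N_n$.
\end{proof}

\begin{pr}\label{pr:closed}
The following subgroups of $G$ are closed:
\begin{enumerate}
\item every cyclic subgroup;
\item every finite-index subgroup of $\langle a^q,b^r\rangle$.
\end{enumerate}
\end{pr}

\begin{proof}
(i) Let $C$ be cyclic, let $g\in\overline C$, and put $E=\langle C,g\rangle$. Since $G$ is residually finite, $E$ is abelian. Apply Theorem~\ref{thm:free} to a finitely generated subgroup of $F$ that maps onto $E$, and let $n$ be a sufficiently large level. Case (iii) cannot occur, since $E_v$ is abelian and $G$ is not. As $F/F'\cong G/G'$ is torsion-free, we get $E_v\cap G'=1$ for all $v\in X^n$. Hence $E\cap M_n=1$. But $E\le CM_n$, because $CM_n$ is closed, and so $E=C$.

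(ii) Let $L=\langle a^q,b^r\rangle=G^t$. We first show that $L$ is closed. Let $g\in\overline L$ and put $E=\langle L,g\rangle$. Choose finitely generated subgroups $\widetilde L\le\widetilde E$ of $F$ that map onto $L$ and $E$. Let $n$ be a level at which Theorem~\ref{thm:free} applies to both, and let $v=u^t\in X^n$.

We have $L_v=G^{t|_u}$, which is conjugate in $G$ to $\langle a^q,b^r\rangle$ or to $\langle a^r,b^q\rangle$. Since $E\le LM_n$, we also have $L_v\le E_v\le L_vG'$. So $\widetilde L_v$ and $\widetilde E_v$ have the same image in $F/F'$, and this image has rank two. By Theorem~\ref{thm:free}, they are conjugate in $F$ to one and the same subgroup $\langle a^{q'},b^{r'}\rangle$. Being conjugate and nested, they have the same image in every finite quotient of $F$. Free groups are subgroup separable \cite{Ha}, so $\widetilde L_v=\widetilde E_v$. Thus $E_v=L_v$, and Lemma~\ref{lem:induced} gives
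\[
E_v\cap G'=(L_v)'\qquad\text{for all } v\in X^n.
\]
On the other hand, $L$ contains $(u*G')^t=v*(L_v)'$ for all $v\in X^n$. Therefore $E\cap M_n\le L$, and $E=L(E\cap M_n)=L$. So $L$ is closed.

Now let $U$ have finite index in $L$. By Lemma~\ref{lem:normal}(iii) and Lemma~\ref{lem:induced}, there is an $n$ with $L\cap N_n=N_n^t\le U$. Then $U=L\cap UN_n$ is closed.
\end{proof}

\subsection{Subdirect products}

To pass from the groups $H_v$ back to $H$, we need to control the normal subgroups of finite-index subgroups of $G$.

\begin{lem}\label{lem:rf}
Let $U$ be a finite-index subgroup of $G$. Then every quotient of $U$ is residually finite.
\end{lem}

\begin{proof}
Let $N\trianglelefteq U$. It suffices to show that $N$ is closed in $G$. The number of $U$-orbits on $X^n$ is non-decreasing in $n$ and is at most $|G:U|$. Choose $m$ such that this number is constant for $n\ge m$, and such that $N_m\le U$. Then for each $v\in X^m$, the group $\St_U(v)$ is transitive on every level of $T_v$.

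Let $V$ be the set of those $v\in X^m$ for which $N$ moves some vertex of $T_v$. Let $v\in V$, and let $w\in T_v$ be moved by $N$. Since $w*\gamma_3(G)\le N_m\le U$, Lemma~\ref{lem:double} gives $w*\gamma_3(G)'\le N$. Conjugating by $\St_U(v)$, we get the same inclusion for every vertex of $T_v$ on the level of $w$. As $G$ is not soluble, $\gamma_3(G)'$ contains some $N_k$. Hence there is an $n\ge m$ such that $N$ contains $u*\gamma_3(G)$ for every $u\in X^n$ that lies below $V$.

Let $W$ be the union of the subtrees $T_v$ with $v\in X^m\setminus V$, so that $N$ acts trivially on $W$. Let $g\in\overline N$. For every $j$ we have $g\in NN_j$, and so $g$ fixes the vertices of $W$ of level $j$. Thus $g$ acts trivially on $W$. By the choice of $n$, we can write $g=hk$, where $h\in N$ and $k\in N_n$ moves only vertices of $W$. Then $k=h^{-1}g$ acts trivially on $W$, so $k=1$ and $g\in N$.
\end{proof}

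In the next result, $H$ is not assumed to be finitely generated.

\begin{thm}\label{thm:criterion}
Let $H\le G$. Suppose that there is an $n$ such that, for each $v\in X^n$, the group $H_v$ is cyclic or conjugate in $G$ to some $\langle a^q,b^r\rangle$. Then $H$ is closed.
\end{thm}

\begin{proof}
Call a subgroup $J\le G$ \emph{tame} if every finite-index subgroup of $J$ is closed in $G$ and has only residually finite quotients. Finite-index subgroups of tame subgroups are tame. By Propositions~\ref{pr:conj} and~\ref{pr:closed} and Lemma~\ref{lem:rf}, each $H_v$ with $v\in X^n$ is tame.

We claim that a subgroup $S$ of the direct power $G^k$ is closed in the product topology whenever its $k$ coordinate projections are tame. This is clear for $k=1$. For $k>1$, let $S_1$ and $S_2$ be the projections of $S$ to $G^{k-1}$ and to the last factor. A finite-index subgroup of $S_1$ has tame coordinate projections, so it is closed by induction. Every finite-index subgroup of $S_1\times S_2$ contains, with finite index, a product of finite-index subgroups of $S_1$ and $S_2$. Hence it is closed in $G^k$.

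Let $N=\{y\in S_2:(1,y)\in S\}$, a normal subgroup of $S_2$. There is a homomorphism $\varphi\colon S_1\to S_2/N$ such that
\[
S=\{(x,y)\in S_1\times S_2:\varphi(x)=yN\}.
\]
Since $S_2/N$ is residually finite, $S$ is an intersection of finite-index subgroups of $S_1\times S_2$. This proves the claim.

The map $g\mapsto(g|_v)_{v\in X^n}$ is a continuous injective homomorphism from the closed subgroup $\St_G(n)$ to $G^{X^n}$. The coordinate projections of the image of $\St_H(n)$ have finite index in the groups $H_v$, so they are tame. By the claim, $\St_H(n)$ is closed. Finally, $H$ is a finite union of cosets of $\St_H(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) This follows from Theorems~\ref{A} and~\ref{thm:criterion}.

(ii) Let $H=\langle h_1,\dots,h_k\rangle$. We run two procedures in parallel. The first lists the words in $h_1,\dots,h_k$ and compares them with $g$, using the solution of the word problem. It stops if and only if $g\in H$.

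The second tests, for $n=0,1,2,\dots$, whether $g\in HN_n$. To do so, it computes the images of $g,h_1,\dots,h_k$ in $(G/\gamma_3(G))\wr\Sym(X^n)$. By Theorem~\ref{thm:known}(i), we can write down a finite presentation of this group. The group is subgroup separable, so membership in it is decidable from the presentation \cite{Ma}. By (i) and \eqref{eq:closure}, the second procedure finds an $n$ with $g\notin HN_n$ if and only if $g\notin H$.

(iii) Suppose that $M$ is a maximal subgroup of infinite index in a finitely generated subgroup $H\le G$. Then $MU=H$ for every normal subgroup $U$ of finite index in $H$. It follows that, for every vertex $v$, the group $\St_M(v)$ maps onto every finite quotient of $\St_H(v)$. Hence $M_v$ maps onto every finite quotient of $H_v$.

Choose a level $n$ as in Theorem~\ref{A}. For $v\in X^n$, the group $H_v$ is cyclic or isomorphic to $G$. By Theorem~\ref{thm:known}(iv), every proper subgroup of $H_v$ lies in a proper subgroup of finite index. Therefore $M_v=H_v$. Now Theorem~\ref{thm:criterion} shows that $M$ is closed in $G$. But $M$ is dense in $H$, and so $M=H$, a contradiction.
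\end{proof}

\section{Further properties}

\subsection{Growth, amenability and presentations}\label{sec:alt}

The last step of the following proof is the argument of Benli, Grigorchuk and de la Harpe \cite{BGH} on finitely presented covers.

\begin{proof}[Proof of Theorem~\ref{C}]
Choose a level $n$ as in Theorem~\ref{A}. If all $H_v$ with $v\in X^n$ are cyclic, then $\St_H(n)$ is abelian. Otherwise, for some $v\in X^n$, the finite-index subgroup $U=\St_H(v)$ maps onto $H_v\cong G$. By Theorem~\ref{thm:known}(iii), the group $H$ then has exponential growth and is not elementary amenable.

Suppose in this case that $H$ is finitely presented. Then so is $U$. By Lemma~\ref{lem:kernel}, the epimorphism $U\to G$ lifts to a homomorphism $U\to F/R_m$ for all large $m$. As $F$ is finitely generated, the lift is surjective once $m$ is large enough. For $u\in X^m$, taking sections at $u$ maps $\St_F(u)/R_m$ onto $F$. So a finite-index subgroup of $U$ maps onto a non-abelian free group. This contradicts the amenability of $G$.
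\end{proof}

\subsection{Generalised Basilica groups}

For $s\ge3$, the group $K(0^{s-1})$ contains a copy of $G$, but it has too few finite quotients to separate the finite-index subgroups of this copy. The difference between $s=2$ and $s\ge3$ in the lower central series was observed in \cite{PR}.

\begin{proof}[Proof of Theorem~\ref{D}(i)]
The case $s=2$ is Theorem~\ref{B}(i). Let $s\ge3$ and $K=K(0^{s-1})$.

We first check that $J=\langle a_2,a_1\rangle$ is isomorphic to $G$. Let $w(a,b)$ be a word, and let $w|_x$ denote its sections with respect to the recursion of $G$. Both $w(a_2,a_1)$ and $w(a_s,a_1)$ permute $X$ in the same way as $w(a,b)$. By \eqref{eq:rec},
\[
w(a_2,a_1)|_x=w|_x(a_s,a_1),\qquad w(a_s,a_1)|_x=w|_x(a_s,a_{s-1}),
\]
and $w(a_s,a_{s-1})=0^{s-2}*w(a_2,a_1)$. Hence $w(a_2,a_1)=1$ if and only if every section of $w$ acts trivially on $X$, that is, if and only if $w=1$ in $G$.

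Next we show that $K'/\gamma_3(K)$ is a finite $p$-group. For $i,j\ge2$, the elements $a_i$ and $a_j^{a_1}$ have disjoint supports, so $[a_i,a_j]\in\gamma_3(K)$. For $j\ge2$ we have
\[
[a_1,a_j]^p\equiv[a_1^p,a_j]=0*[a_s,a_{j-1}]\pmod{\gamma_3(K)}.
\]
By Lemma~\ref{lem:normal}(i), this gives $[a_1,a_j]^p\in\gamma_3(K)$ for $j\ge3$. In particular $[a_s,a_1]^p\in\gamma_3(K)$, and the case $j=2$ then gives $[a_1,a_2]^{p^2}\in\gamma_3(K)$. This proves the assertion.

Let $\ell\ne p$ be a prime and let $Q$ be a finite quotient of $K$. By Lemma~\ref{lem:normal}, the group $Q$ is a quotient of some $K/N_n$. The image of $\St_K(n)$ in $Q$ is normal of $p$-power index. Its derived subgroup is a $p$-group, because $\St_K(n)/N_n$ embeds in a direct power of $K/\gamma_3(K)$. Hence the Sylow $\ell$-subgroups of $Q$ are abelian.

By Theorem~\ref{thm:known}(i), the group $J$ has a normal subgroup $U$ such that $J/U$ is non-abelian of order $\ell^3$. This subgroup is finitely generated. If it were closed in $K$, there would be a normal subgroup $N$ of finite index in $K$ with $J\cap UN=U$. Then $J/U$ would be a quotient of a subgroup of $K/N$, which is impossible.
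\end{proof}

\subsection{Maximal subgroups of infinite index}

We begin with a general way of producing dense subgroups. It is a counterpart, for the full profinite topology, of a result of Pink \cite{Pi} on the closures of these groups in $\Aut(T)$.

\begin{lem}\label{lem:dense}
Let $K$ be a kneading group, and let $H=\langle h_1,\dots,h_s\rangle$, where each $h_i$ is conjugate to $a_i$ in $K$. Then $H$ is dense in $K$.
\end{lem}

\begin{proof}
We prove by induction on $n$ that $HN_n=K$ for all such subgroups $H$. For $n=0$, note that $HK'=K$ and that $K/N_0$ is nilpotent.

Assume the statement for $n$. After conjugating $H$, we may suppose that $h_1=a_1$. For $i<s$, the conjugate of $h_{i+1}$ by a suitable power of $a_1$ has the form $0*h_i^*$, where $h_i^*$ is conjugate to $a_i$. Put $h_s^*=a_s$ and $H^*=\langle h_1^*,\dots,h_s^*\rangle$, and let $A^*$ be the normal closure of $h_1^*,\dots,h_{s-1}^*$ in $H^*$. Since $H$ contains $a_1^p=(a_s,\dots,a_s)$ and the elements $0*h_i^*$ with $i<s$, it contains $0*A^*$.

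By induction $H^*N_n=K$, so $A^*N_n=AN_n$. As $0*N_n\le N_{n+1}$, the group $HN_{n+1}$ contains $0*A$. It also contains $a_1$, and hence $a_2,\dots,a_s$ by \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(ii)]
Let $p=2$ and $K=K(010)$, so that
\[
a_1=(a_4,1)\sigma,\qquad a_2=(a_1,1),\qquad a_3=(1,a_2),\qquad a_4=(a_3,1).
\]
Let $\widetilde H$ be the subgroup of $F$ generated by
\begin{align*}
h_1&=a_3\,a_1\,a_3^{-1}, & h_2&=(a_2a_1a_4)\,a_2\,(a_2a_1a_4)^{-1},\\
h_3&=(a_2a_1)\,a_3\,(a_2a_1)^{-1}, & h_4&=a_2\,a_4\,a_2^{-1},
\end{align*}
and let $H$ be its image in $K$. By Lemma~\ref{lem:dense}, the subgroup $H$ is dense. We show that it is proper.

The group $\widetilde H$ is read at the vertex $z_1$ of the graph that consists of the path
\[
z_0\xleftarrow{\ a_3\ }z_1\xrightarrow{\ a_2\ }z_2\xrightarrow{\ a_1\ }z_3\xrightarrow{\ a_4\ }z_4
\]
together with loops labelled $a_1,a_4,a_3,a_2$ at $z_0,z_2,z_3,z_4$ respectively. This graph is folded and has no vertices of degree one. So $e(\widetilde H)=8$, and $\widetilde H\ne F$.

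A direct calculation shows that the images of $h_1,h_2,h_3,h_4$ in $F\wr\langle\sigma\rangle$ are
\[
(a_4a_2^{-1},a_2)\sigma,\qquad(1,h_1),\qquad(a_2^{-1}h_2a_2,1),\qquad(a_2^{-1}h_3a_2,1).
\]
Let $\kappa=(a_2,1)\in F\wr\langle\sigma\rangle$. The map $g\mapsto\kappa g\kappa^{-1}$ sends these four elements to
\begin{equation}\label{eq:twist}
(h_4,1)\sigma,\qquad(1,h_1),\qquad(h_2,1),\qquad(h_3,1).
\end{equation}
Since $\kappa$ fixes the letter $1$ and has trivial section there, it follows that $\widetilde H_v=\widetilde H$ for $v=1$. Hence $\widetilde H_v=\widetilde H$ for $v=1^n$ and all $n$.

Suppose that $H=K$. By Lemma~\ref{lem:kernel}, there is an $n$ such that all four generators of $F$ lie in $\widetilde HR_n$. Thus $F=\widetilde HR_n$. Taking sections at $v=1^n$, we obtain $F=F_v=\widetilde H_v=\widetilde H$, a contradiction.

So $H$ is a proper dense subgroup of the finitely generated group $K$. It lies in a maximal subgroup, and this maximal subgroup has infinite index because it is dense.
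\end{proof}

The subgroup $H$ is itself a kneading group. Indeed, \eqref{eq:twist} is the recursion of $K(100)$, and the automorphism $t=(ta_2,t)$ conjugates $K(100)$ onto $H$. The group $K(100)$ belongs to the other real quadratic polynomial of period four, with $c\approx-1.9408$. Thus the iterated monodromy group of one of these two polynomials is isomorphic to a proper dense subgroup of that of the other.

\begin{thebibliography}{99}

\bibitem{BGS} L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v Suni\'c, Branch groups, in: \emph{Handbook of Algebra}, Vol.~3, North-Holland, 2003, 989--1112.

\bibitem{BN} L.~Bartholdi and V.~Nekrashevych, Iterated monodromy groups of quadratic polynomials, I, \emph{Groups Geom. Dyn.} \textbf{2} (2008), 309--336.

\bibitem{BV} L.~Bartholdi and B.~Vir\'ag, Amenability via random walks, \emph{Duke Math. J.} \textbf{130} (2005), 39--56.

\bibitem{BGH} M.~G.~Benli, R.~Grigorchuk and P.~de la Harpe, Amenable groups without finitely presented amenable covers, \emph{Bull. Math. Sci.} \textbf{3} (2013), 73--131.

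\bibitem{Bo} I.~V.~Bondarenko, Finite generation of iterated wreath products, \emph{Arch. Math.} \textbf{95} (2010), 301--308.

\bibitem{DFNT} E.~Di Domenico, G.~A.~Fern\'andez-Alcober, M.~Noce and A.~Thillaisundaram, $p$-Basilica groups, arXiv:2105.12443.

\bibitem{FM} J.~Fari\~na-Asategui and J.~Merladet Urig\"uen, Virtual retracts in groups acting on rooted trees, arXiv:2601.16869.

\bibitem{Fr} D.~Francoeur, On maximal subgroups of infinite index in branch and weakly branch groups, \emph{J. Algebra} \textbf{560} (2020), 818--851.

\bibitem{FG} D.~Francoeur and A.~Garrido, Maximal subgroups of groups of intermediate growth, \emph{Adv. Math.} \textbf{340} (2018), 1067--1107.

\bibitem{FL} D.~Francoeur and P.-H.~Leemann, Subgroup induction property for branch groups, preprint, 2020.

\bibitem{Ga} A.~Garrido, Abstract commensurability and the Gupta--Sidki group, \emph{Groups Geom. Dyn.} \textbf{10} (2016), 523--543.

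\bibitem{GW} R.~I.~Grigorchuk and J.~S.~Wilson, A structural property concerning abstract commensurability of subgroups, \emph{J. London Math. Soc.} \textbf{68} (2003), 671--682.

\bibitem{GZ} R.~I.~Grigorchuk and A.~\.Zuk, On a torsion-free weakly branch group defined by a three state automaton, \emph{Internat. J. Algebra Comput.} \textbf{12} (2002), 223--246.

\bibitem{Ha} M.~Hall, Jr., Coset representations in free groups, \emph{Trans. Amer. Math. Soc.} \textbf{67} (1949), 421--432.

\bibitem{Ma} A.~I.~Mal'cev, On homomorphisms onto finite groups, \emph{Ivanov. Gos. Ped. Inst. Uchen. Zap.} \textbf{18} (1958), 49--60.

\bibitem{Pe} E.~L.~Pervova, Everywhere dense subgroups of one group of tree automorphisms, \emph{Proc. Steklov Inst. Math.} \textbf{231} (2000), 339--350.

\bibitem{PR} J.~M.~Petschick and K.~Rajeev, On the Basilica operation, \emph{Groups Geom. Dyn.} \textbf{17} (2023), 331--384.

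\bibitem{Pi} R.~Pink, Profinite iterated monodromy groups arising from quadratic polynomials, arXiv:1307.5678.

\bibitem{RT} K.~Rajeev and A.~Thillaisundaram, Maximal subgroups of a family of iterated monodromy groups, \emph{Glasg. Math. J.} (2024).

\bibitem{RT2} K.~Rajeev and A.~Thillaisundaram, The Basilica group of the Grigorchuk--Erschler group, arXiv:2607.29449.

\bibitem{St} J.~R.~Stallings, Topology of finite graphs, \emph{Invent. Math.} \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
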